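\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{\bf Global Existence and Large-Time Behavior of Large Solutions to the Nonisothermal Navier--Stokes--Korteweg System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for a one-dimensional ideal gas whose viscosity, capillarity and heat conductivity are proportional to $\rho^\alpha$, $\rho^\beta$ and $\theta^\lambda$. We prove that arbitrarily large smooth data away from vacuum generate a global smooth solution, that the density and the temperature stay between positive constants independent of time, and that the solution converges to its far-field state. This holds for every adiabatic exponent $\gamma>1$ in each of three ranges: $-3\le\beta\le-2$; $\beta<-3$ and $\alpha\ge0$; $\beta>-2$, $\alpha\le\frac12$ and $\lambda\ge0$. In particular, it holds for constant coefficients. No coercivity relation between viscosity and capillarity is needed. The proof combines a level-set estimate for an effective potential with a weighted subquadratic form of the Bresch--Desjardins entropy.
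\end{abstract}

\section{Introduction}

In one space dimension, a viscous heat-conducting gas with internal capillarity is governed by the following system of Korteweg type (see \cite{DS,HL}):
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_\tau+(\rho u)_y=0,\\
&(\rho u)_\tau+(\rho u^2+p)_y=(\mu u_y+\mathcal K)_y,\\
&C_v\rho(\theta_\tau+u\theta_y)+pu_y=(\tilde\alpha\theta_y)_y+\mu u_y^2 .
\end{aligned}\right.
\end{equation}
The density $\rho>0$, the velocity $u$ and the temperature $\theta>0$ depend on the time $\tau$ and the position $y\in\R$, and
$\mathcal K=\rho(\kappa\rho_y)_y-\frac12(\kappa+\rho\kappa_\rho)\rho_y^2$
is the Korteweg stress. We take $p=R\rho\theta$ and $C_v=R/(\gamma-1)$, with $R>0$ and $\gamma>1$. The viscosity, the capillarity and the heat conductivity are
\[
\mu=\mu_0\rho^\alpha,\qquad \kappa=\kappa_0\rho^\beta,\qquad \tilde\alpha=\tilde\alpha_0\theta^\lambda ,
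\]
where $\mu_0,\kappa_0,\tilde\alpha_0$ are arbitrary positive constants.

For small perturbations of a constant state, global existence and decay are well understood; see \cite{HL,PV} and the references there.

For large data, most results concern barotropic flows. Global solutions were obtained for special pairs $(\mu,\kappa)$ by Charve and Haspot \cite{CH} and by Burtea and Haspot \cite{BH}, and in several regions of the $(\alpha,\beta)$-plane by Chen, Chai, Dong and Zhao \cite{CCDZ}. Germain and LeFloch \cite{GL} built a theory on a strong coercivity condition, under which capillarity dissipates the Bresch--Desjardins entropy \cite{BDL}. For power laws this condition is (see also \cite{ABS})
\begin{equation}\label{scc}
2\alpha-4\le\beta\le2\alpha-1 .
\end{equation}
Recently, Pescatore \cite{P1} proved global strong solvability on the torus for $\alpha\ge0$, assuming both \eqref{scc} and the no-vacuum condition ``$\alpha\le\frac12$ or $\beta\le-2$''. The latter can be relaxed in the presence of friction, still under \eqref{scc} \cite{P2}. Note that \eqref{scc} fails for constant coefficients. For barotropic flows in higher dimensions with algebraically related coefficients, see \cite{GHMZ}.

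For the nonisothermal system the closest work is that of Chen, He and Zhao \cite{CHZ}, whose statements we quote from the preprint. They proved global existence, with bounds that depend on time, when $\lambda\ge1$ and one of the following holds:
\begin{equation}\label{old}
\begin{gathered}
(\alpha,\beta)=(0,-2);\qquad \alpha<-2\beta-4,\ \beta\ge-\tfrac32;\qquad \alpha<-\beta-\tfrac52,\ -2\le\beta<-\tfrac32;\\
-3\le\beta<-2;\qquad \alpha>-2\beta-5,\ \beta<-3 .
\end{gathered}
\end{equation}
They obtained convergence to equilibrium when $\gamma-1$ is small and either $(\alpha,\beta)=(0,-2)$ or $\beta=2\alpha-3\in[-3,-2)$. They left the large-time behavior for general $\gamma$ open. The stability of composite waves, again under smallness conditions, is studied in \cite{CS}. Our aim is to enlarge \eqref{old} and to determine the large-time behavior for every $\gamma>1$.

In Lagrangian coordinates, with the specific volume $v=1/\rho$, the problem reads
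\begin{equation}\label{lag}
\left\{\begin{aligned}
&v_t=u_x,\\
&u_t+\Big(\frac{R\theta}{v}\Big)_x=\mu_0\Big(\frac{u_x}{v^{\alpha+1}}\Big)_x+\kappa_0\Big(-\frac{v_{xx}}{v^{\beta+5}}+\frac{\beta+5}{2}\frac{v_x^2}{v^{\beta+6}}\Big)_x,\\
&C_v\theta_t+\frac{R\theta}{v}u_x=\tilde\alpha_0\Big(\frac{\theta^\lambda\theta_x}{v}\Big)_x+\mu_0\frac{u_x^2}{v^{\alpha+1}},
\end{aligned}\right.
\end{equation}
with initial values $(v_0,u_0,\theta_0)$ such that, for some $M_0\geq1$,
\begin{equation}\label{data}
(v_0-1,u_0,\theta_0-1)\in H^4(\R)\times H^3(\R)\times H^3(\R),\qquad M_0^{-1}\le v_0,\theta_0\le M_0 .
\end{equation}
Our first result gives global existence, with estimates that are uniform in time.

\begin{Theorem}\label{T1}
Let $\gamma>1$, and let the exponents satisfy one of the conditions
\[
\begin{aligned}
&(i)&& -3\le\beta\le-2,&&\alpha\in\R,&&\lambda\in\R;\\
&(ii)&& \beta<-3,&&\alpha\ge0,&&\lambda\in\R;\\
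&(iii)&& \beta>-2,&&\alpha\le\tfrac12,&&\lambda\ge0 .
\end{aligned}
\]
Then the Cauchy problem \eqref{lag}--\eqref{data} has a unique global smooth solution. For all $t\ge0$ and $x\in\R$,
\begin{gather}
C_1^{-1}\le v(t,x)\le C_1,\qquad C_1^{-1}\le\theta(t,x)\le C_2,\label{pt}\\
\|(v-1)(t)\|_{H^4}^2+\|(u,\theta-1)(t)\|_{H^3}^2+\int_0^t\big(\|v_x\|_{H^4}^2+\|(u_x,\theta_x)\|_{H^3}^2\big)\,ds\le C_2 .\label{sob}
\end{gather}
The constant $C_1$ depends only on the parameters of the system, $M_0$, $\|v_0-1\|_{H^1}$ and $\|(u_0,\theta_0-1)\|_{L^2}$. The constant $C_2$ depends only on the parameters, $M_0$ and the norms in \eqref{data}.
\end{Theorem}

\begin{Remark}
We comment on the range of exponents.
\begin{itemize}
\item Conditions $(i)$--$(iii)$ contain all of \eqref{old}, with $\lambda\ge1$ replaced by $\lambda\ge0$, and by $\lambda\in\R$ when $\beta\le-2$.
\item If $0\le\alpha\le\frac12$ and $\lambda\ge0$, every real $\beta$ is allowed. This includes the constant coefficients $\alpha=\beta=\lambda=0$. To our knowledge, global smooth solvability for large data was not known for $\alpha=\beta=0$, even in the barotropic case.
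\item For $\alpha,\lambda\ge0$, the hypothesis is exactly the no-vacuum condition of \cite{GL,P1}. The coercivity condition \eqref{scc} is not needed.
\end{itemize}
\end{Remark}

Our second result describes the large-time behavior in the same range.

\begin{Theorem}\label{T2}
Under the assumptions of Theorem \ref{T1},
\[
\lim_{t\to\infty}\Big(\|(v-1,u,\theta-1)(t)\|_{L^\infty}+\|v_x(t)\|_{H^2}+\|(u_x,\theta_x)(t)\|_{H^1}\Big)=0 .
\]
\end{Theorem}

\begin{Remark}
Two further comments are in order.
\begin{itemize}
\item Theorem \ref{T2} answers the question of \cite{CHZ} throughout $(i)$--$(iii)$. The exponents treated there for small $\gamma-1$ all lie in $(i)$. Unlike \cite{CHZ}, we do not track the constants as $\gamma\to1$.
\item We do not cover all exponents. We prove neither global existence nor breakdown in the quadrants $\{\alpha>\frac12,\ \beta>-2\}$ and $\{\alpha<0,\ \beta<-3\}$, or when $\beta>-2$ and $\lambda<0$.
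\end{itemize}
\end{Remark}

We now describe the proof. The energy and the method of Kanel' \cite{Kanel} bound $\rho$ if $\beta\ge-3$, and bound $v$ if $\beta\le-2$. The missing bound has to come from viscosity. We add a locally normalized velocity potential to the primitive of $\rho^{\alpha-1}$. The resulting function $z$ is driven by the Korteweg stress, the pressure, and a term close to the far-field pressure (Lemma \ref{Lz}). A level-set estimate for $z$ bounds $\rho$ if $\alpha\ge0$ and $v$ if $\alpha\le0$ (Lemma \ref{Llevel}).

When $0<\alpha\le\frac12$ and $\beta>-2$, we use the effective velocity $w$. Capillarity dissipates $\int w^2$ only under \eqref{scc}. For $\beta\ge2\alpha-1$, however, it dissipates an entropy growing like $|w|^m$ with $m>1$ close to $1$, and this bound can be upgraded to $m=2$. The weight $\exp(-\nu z)$ turns the far-field pressure into a linear damping term, which makes these estimates uniform in time (Lemmas \ref{Lweight}--\ref{Ltwo}). Once $v$ is controlled, a parabolic system for $u_x$ and the inviscid stress gives the upper bound on $\theta$ for every real $\lambda$ (Lemma \ref{Ltheta}).

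Several ingredients have their origin in the Navier--Stokes theory. The velocity potential goes back to Kazhikhov and Shelukhin \cite{KS}. Localizing it, and using the far-field pressure to get bounds uniform in time, are ideas of Jiang \cite{Jiang}. Li and Liang \cite{LL} used multipliers supported in $\{\theta>2\}$. The threshold $\alpha=\frac12$ is that of Mellet and Vasseur \cite{MV}. The weighted inequality \eqref{hardy2} below is of the type used in \cite{GL,ABS}.

Theorem \ref{T1} is proved in Section 2 and Theorem \ref{T2} in Section 3.

\medskip
{\bf Notations:} The norms of $L^2(\R)$, $H^l(\R)$ and $L^\infty(\R)$ are written $\|\cdot\|$, $\|\cdot\|_l$ and $\|\cdot\|_\infty$. An integral without a differential is taken in $x$, over $\R$ unless a set is indicated. We write $f_+=\max\{f,0\}$. The positive constants $c,C$ have the dependence of $C_1$ up to Lemma \ref{Ltwo}, and that of $C_2$ afterwards. They never depend on the time interval. The number $\delta>0$ can be taken arbitrarily small, and $C_\delta$ also depends on $\delta$.

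\section{Proof of Theorem \ref{T1}}

The substitution $(t,u)\mapsto(\mu_0t,u/\mu_0)$, followed by a rescaling $(t,x,u)\mapsto(L^{-2}t,L^{-1}x,Lu)$, reduces the problem to $\mu_0=\tilde\alpha_0=1$. Only the positive constants $R,C_v,\kappa_0$ change. Put
\begin{gather*}
a=\rho^{1+\alpha},\qquad b=\beta+5,\qquad n=\beta+4-2\alpha,\qquad e=\rho^bv_x^2,\\
K=-(\rho^bv_x)_x-\tfrac b2\rho e,\qquad \sigma=au_x-p+\kappa_0K .
\end{gather*}
Then \eqref{lag} becomes
\begin{equation}\label{sys}
v_t=u_x,\qquad u_t=\sigma_x,\qquad C_v\theta_t=(\rho\theta^\lambda\theta_x)_x+au_x^2-pu_x .
\end{equation}
We also set $r=\int_1^\rho s^{\alpha-1}ds$, $q=r_x$ and $w=u+q$. Direct computation gives
\begin{equation}\label{id}
\begin{gathered}
r_t=-au_x,\qquad w_t=(\kappa_0K-p)_x,\qquad (\rho^j)_x=j\rho^{j-\alpha}q\quad(j\in\R),\\
e=\rho^{n-1}q^2,\qquad K=\rho^{n+\alpha}q_x+\tfrac{n-1}{2}\rho^nq^2 .
\end{gathered}
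\end{equation}

Let $X(T)$ be the set of $(v,u,\theta)$ such that $v$ and $\theta$ have positive lower bounds on $[0,T]\times\R$ and
\[
(v-1,u,\theta-1)\in C([0,T];H^4\times H^3\times H^3),\qquad (v_x,u_x,\theta_x)\in L^2(0,T;H^4\times H^3\times H^3).
\]
Uniqueness is understood in this class.

\begin{Proposition}[Local existence]\label{Ploc}
For all real $\alpha,\beta,\lambda$, the problem \eqref{lag}--\eqref{data} has a unique solution in $X(t_1)$, where $t_1>0$ depends only on the parameters, $M_0$ and the norms in \eqref{data}.
\end{Proposition}

This is \cite[Proposition 2.1]{CHZ}. The restrictions on the exponents made there play no role locally. Indeed, introduce the unknown $s=v_x$, express $K$ through $v$ and $s$, and use the equations $v_t=v_{xx}-s_x+u_x$ and $s_t=u_{xx}$. This gives a quasilinear second-order system for $(v,s,u,\theta)$. The eigenvalues of its diffusion matrix are $1$, $\rho\theta^\lambda/C_v$ and the roots of $\zeta^2-a\zeta+\kappa_0\rho^b$, all with positive real part. So the standard $H^3$ theory of Petrovskii-parabolic systems applies (see \cite[Chapter 15]{Taylor}). The constraint $s=v_x$ persists because $v_x-s$ solves the heat equation.

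By continuation, Theorem \ref{T1} follows from the next statement.

\begin{Proposition}[A priori estimates]\label{Papr}
Under the assumptions of Theorem \ref{T1}, every solution in $X(T)$ satisfies \eqref{pt} and \eqref{sob} on $[0,T]$, with constants independent of $T$.
\end{Proposition}

We fix such a solution for the rest of this section. Let $\phi(s)=s-1-\ln s$.

\begin{Lemma}[Basic energy estimates]\label{Len}
Let $\eta$ be locally Lipschitz on $(0,\infty)$ and equal to $1/\theta$ near $\theta=1$, and let $H_\eta(\theta)=\int_1^\theta(1-\eta(s))\,ds$. Then
\begin{equation}\label{eta}
\frac{d}{dt}\int\Big(R\phi(v)+\frac{u^2+\kappa_0e}{2}+C_vH_\eta(\theta)\Big)+\int\big(\eta au_x^2-\eta'\rho\theta^\lambda\theta_x^2\big)=R\int(\theta\eta-1)\rho u_x .
\end{equation}
In particular, with $D_0(t)=\int(\rho\theta^{\lambda-2}\theta_x^2+au_x^2/\theta)$,
\begin{equation}\label{en}
\sup_{[0,T]}\int\big(\phi(v)+\phi(\theta)+u^2+e\big)+\int_0^TD_0\,dt\le C .
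\end{equation}
\end{Lemma}

\begin{proof}
Multiply the equations \eqref{sys} by $R(1-\rho)$, $u$ and $1-\eta(\theta)$, and use $\int uK_x=-\int v_tK=-\frac12\frac{d}{dt}\int e$. This gives \eqref{eta}. The choice $\eta=1/\theta$ gives \eqref{en}.
\end{proof}

Since $s\le2+2\phi(s)$, it follows from \eqref{en} that
\begin{equation}\label{meas}
\int_{\{|v-1|+|\theta-1|\ge\delta\}}(1+v+\theta)\le C_\delta,\qquad \big|\{|\ln v|\ge L\}\big|\le C/L\quad(L\ge1).
\end{equation}

\begin{Lemma}[Bounds given by the energy]\label{Lkanel}
If $\beta\ge-3$, then $\rho\le C$. If $\beta\le-2$, then $v\le C$.
\end{Lemma}

\begin{proof}
Following Kanel', we have
$\big|\int_1^{v(t,x)}\phi(s)^{1/2}s^{-b/2}ds\big|\le\int\phi(v)^{1/2}e^{1/2}\le C$.
The integral on the left diverges as $v\to0$ if $b\ge2$, and as $v\to\infty$ if $b\le3$.
\end{proof}

Let $\B=\{t\in[0,T]:\|\theta(t)-1\|_\infty>\frac12\}$.

\begin{Lemma}[Times at which $\theta$ is far from $1$]\label{Lbad}
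We have $\mathbf 1_\B\le CD_0$. Hence for each $t$ there is $t_0\in[0,t]$ with
\begin{equation}\label{restart}
t-t_0\le C,\qquad c\le\theta(t_0,\cdot)\le C .
\end{equation}
If $\rho^{1-\alpha}\le C$ on $[0,T]\times\R$, then $\theta\ge c$ there.
\end{Lemma}

\begin{proof}
For $t\in\B$, let $E=\{\frac14\le|\theta-1|\le\frac12\}$. Since $\theta\to1$ at infinity, \eqref{meas} gives
$\frac14\le\int_E|\theta_x|\le CD_0^{1/2}(\int_Ev)^{1/2}\le CD_0^{1/2}$.
Thus $|\B|\le C$, and \eqref{restart} holds with $t_0=0$ or with some $t_0\notin\B$.

As in \cite{CHZ}, we use $au_x^2-pu_x\ge-\frac{R^2}{4}\rho^{1-\alpha}\theta^2$. The minimum principle on $[t_0,t]$ then gives $1/\theta(t,x)\le C+C(t-t_0)\le C$.
\end{proof}

We now construct the function $z$.

\begin{Lemma}[The effective potential]\label{Lz}
There are continuous functions $h,\tilde u$ and a $C^1$ function $z$ on $[0,T]\times\R$ such that
\begin{equation}\label{z}
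\begin{gathered}
z_t=\kappa_0K-p+h,\qquad z_x=q+\tilde u,\\
|z-r|+|\tilde u-u|\le C,\qquad |h-R|\le\tfrac R2+CD_0(t).
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Psi(t,x)=\int_0^xu(t,y)\,dy+\int_0^t(\sigma(s,0)+R)\,ds$. Then
\[
\Psi_x=u,\qquad\Psi_t=\sigma+R,\qquad|\Psi(t,x)-\Psi(t,y)|\le C|x-y|^{1/2}.
\]
We subtract an average of $\Psi$ taken only where $v$ is close to $1$. Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with integral $1$, and put $\chi_L=L^{-1}\chi(\cdot/L)$ for $L\ge1$. Fix also a smooth $\zeta$ with values in $[0,1]$, supported in $[\frac12,2]$ and equal to $1$ near $1$. Define
\[
P(t,x,y)=\frac{\chi_L(x-y)\zeta(v(t,y))}{\int\chi_L(x-y')\zeta(v(t,y'))\,dy'},\qquad \bar\Psi(t,x)=\int P\,\Psi(t,y)\,dy .
\]
By \eqref{meas}, the denominator is at least $1-C/L\ge\frac12$ for large $L$. Since $\int P\,dy=1$, we get $|\Psi-\bar\Psi|+|\bar\Psi_x|\le C_L$ and
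\[
\bar\Psi_t=\int P(\sigma+R)\,dy+\int P_t\,\big(\Psi(t,y)-\Psi(t,x)\big)\,dy .
\]
We estimate the terms using \eqref{en} and $|s-1|\le C(\phi(s)^{1/2}+\phi(s))$. For the term with $K$ we integrate by parts once. With $\chi_L$ evaluated at $x-y$,
\begin{gather*}
\int P|R-p|\,dy\le C\int\chi_L(|v-1|+|\theta-1|)\,dy\le CL^{-1/2},\\
\Big|\int PK\,dy\Big|\le C\int\big(|\chi_L'|e^{1/2}+\chi_Le\big)\,dy\le CL^{-1},\\
\int\big(Pa|u_x|+|P_t|\big)\,dy\le CD_0^{1/2}\Big(\int\chi_L^2\theta\,dy\Big)^{1/2}\le CD_0^{1/2}.
\end{gather*}
Therefore $|\bar\Psi_t|\le CL^{-1/2}+C_LD_0^{1/2}$. Fixing $L$ large, we obtain $|\bar\Psi_t|\le\frac R2+CD_0$. The functions $z=r+\Psi-\bar\Psi$, $h=R-\bar\Psi_t$ and $\tilde u=u-\bar\Psi_x$ satisfy \eqref{z}.
\end{proof}

The next lemma treats large and small densities at once. It holds for every $\beta$.

\begin{Lemma}[Level-set estimate]\label{Llevel}
Let $\iota\in\{1,-1\}$ satisfy $\iota\alpha\ge0$, and put $\xi=\rho^\iota$. Suppose that $\iota(h-p)\le d(t)$ wherever $\xi\ge4$, where $d\ge0$ is continuous and $\int_0^Td\,dt\le C$. Then $\xi\le C$.
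\end{Lemma}

\begin{proof}
Let $f(s)=\int_1^sy^{\iota\alpha-1}dy$, so that $\iota r=f(\xi)$. Put
\[
Z=\iota z-\int_0^td(s)\,ds,\qquad \Xi=f^{-1}(Z_+)\ge1 .
\]
We have $|Z-f(\xi)|\le C$, and $f'(s)\ge1/s$ for $s\ge1$. Hence
\begin{equation}\label{comp}
C_*^{-1}\max\{\xi,1\}\le\Xi\le C_*\max\{\xi,1\}
\end{equation}
for a constant $C_*$. Let $\Lambda\ge\max\{4C_*,\sup\Xi(0,\cdot)\}$, and let $E=E(t)=\{\Xi>\Lambda\}$. This set is bounded. On it, $\xi\ge4$, and so $Z_t\le\iota\kappa_0K$. By \eqref{meas}, $|E|\to0$ as $\Lambda\to\infty$, uniformly in $t$.

Define $g(Z)=(\Xi^N-\Lambda^N)_+$. On $E$ we have $g'=N\Xi^{N-\iota\alpha}$, and so $g'\rho^\alpha\ge NC_*^{-|\alpha|}g$. Fix $N>|n|+|b-2|$, independent of $\Lambda$, so large that $g'\rho^\alpha\ge|b|g$. Let $I(t)=\int\big(\int_0^Zg(s)\,ds\big)$. By \eqref{id} and $Z_x=\iota(q+\tilde u)$,
\begin{align*}
\kappa_0^{-1}I'\le\iota\int gK&=-\int g'\rho^{n+\alpha}(q+\tilde u)q-\frac{\iota b}{2}\int g\rho^nq^2\\
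&\le-\int g'\rho^{n+\alpha}\big(\tfrac12q^2+q\tilde u\big)=\frac12\int g'\rho^{n+\alpha}(\tilde u^2-Z_x^2).
\end{align*}
On $E$, the weight $g'\rho^{n+\alpha}$ is comparable to $\Xi^j$, where $j=N+\iota n>0$. Also $|Z_x|\ge|\Xi_x|/\Xi$ on $E$, and $\int_E\tilde u^2\le C(1+|E|)$.

Suppose that $M=\sup_x\Xi(t,x)\ge2\Lambda$. Then
\[
cM^{j/2}\le\int_E\Xi^{j/2-1}|\Xi_x|\le|E|^{1/2}\Big(\int_E\Xi^jZ_x^2\Big)^{1/2},
\]
and therefore $I'\le M^j\big(C(1+|E|)-c/|E|\big)$. These constants do not depend on $\Lambda$. Fix $\Lambda$ so large that the last expression is negative. At the times when $M<2\Lambda$ we have $I\le C$. Since $I(0)=0$, it follows that $I\le C$ on $[0,T]$.

For $\Xi\ge2\Lambda$ we have $\int_0^Zg\,ds\ge c\,\Xi^N$. Thus $\int_{\{\xi>\xi_1\}}\xi^N\le C$, where $\xi_1=2C_*\Lambda$. Finally $e=\xi^{\iota(b-2)}(\xi_x/\xi)^2$, so
\[
\sup_x\xi^{(N+\iota(b-2))/2}\le C+C\int_{\{\xi>\xi_1\}}\xi^{N/2}e^{1/2}\le C .
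\]
The exponent on the left is positive, and the lemma follows.
\end{proof}

\begin{Corollary}\label{Crho}
In all three cases, $\rho\le C$ and $\theta\ge c$. In the cases $(i)$ and $(ii)$, also $v\le C$.
\end{Corollary}

\begin{proof}
In view of Lemma \ref{Lkanel}, only the case $(ii)$ of the bound $\rho\le C$ is missing. If $t\notin\B$ and $\rho\ge4$, then $p\ge2R$, so $h-p\le CD_0$. If $t\in\B$, then $h-p\le\frac32R+CD_0\le CD_0$ by Lemma \ref{Lbad}. So Lemma \ref{Llevel} applies with $\iota=1$.

Now $\rho^{1-\alpha}\le C$, because either $v\le C$ or $\alpha\le\frac12$. Lemma \ref{Lbad} gives $\theta\ge c$.
\end{proof}

The next four lemmas concern the case $(iii)$, in which $b>3$ and $n>1$. Their goal is the upper bound on $v$.

\begin{Lemma}[Improved dissipation]\label{Limp}
Assume $(iii)$. Let $\varepsilon=1/(4b)$ and
\[
J=\int\rho\theta^{-1-\varepsilon}\theta_x^2,\qquad D=D_0+J+\int au_x^2 .
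\]
Then
\begin{equation}\label{imp}
\int_0^TD\,dt\le C,\qquad \|\rho^{1/2}\theta^{1+\varepsilon}\|_\infty\le C(1+J).
\end{equation}
If moreover $\alpha\le0$, then $v\le C$.
\end{Lemma}

\begin{proof}
By \eqref{meas},
\[
\sup_x\theta^{(1-\varepsilon)/2}\le C+CJ^{1/2}\Big(\int_{\{\theta>2\}}v\Big)^{1/2},
\]
so that $\theta^{1-\varepsilon}\le C(1+J)$. Next we use $|(\rho^{b/2})_x|=\frac b2\rho e^{1/2}$ and $\rho\le C$ to get
\begin{align*}
\rho^{b/2}(\theta^{1-\varepsilon/2}-2)_+&\le C\int_{\{\theta>2\}}\big(\rho^{b/2}\theta^{-\varepsilon/2}|\theta_x|+e^{1/2}\theta^{1-\varepsilon/2}\big)\\
&\le C\big(J^{1/2}+\sup_x\theta^{(1-\varepsilon)/2}\big)\Big(\int_{\{\theta>2\}}\theta\Big)^{1/2}.
\end{align*}
Hence $\rho^b\theta^{2-\varepsilon}\le C(1+J)$. The geometric mean of this bound and the previous one, with weights $2\varepsilon$ and $1-2\varepsilon$, is the second inequality in \eqref{imp}.

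In \eqref{eta}, take $\eta=1/\theta$ for $\theta\le2$ and $\eta=\frac14(1+(2/\theta)^\varepsilon)$ for $\theta\ge2$. Then $0\le H_\eta\le\phi$ and $\eta\ge\frac14$. Since $\lambda\ge0$ and $\theta\ge c$, we also have $-\eta'\theta^\lambda\ge c\theta^{-1-\varepsilon}$. So the dissipation in \eqref{eta} controls $J+\int au_x^2$. As $\alpha\le\frac12$, the right-hand side is at most
\begin{align*}
\delta\int au_x^2+C_\delta\int_{\{\theta>2\}}\rho^{1-\alpha}\theta^2
&\le\delta\int au_x^2+C_\delta\mathbf 1_\B(1+J)^{1/(1+\varepsilon)}\\
&\le\delta\Big(\int au_x^2+J\Big)+C_\delta\mathbf 1_\B .
\end{align*}
Integration in time proves the first inequality in \eqref{imp}.

If $t\notin\B$ and $v\ge4$, then $p\le\frac38R$, so $p-h\le CD_0$. If $t\in\B$, then $p-h\le C(1+D)\le CD$. For $\alpha\le0$, Lemma \ref{Llevel} therefore applies with $\iota=-1$.
\end{proof}

It remains to treat
\begin{equation}\label{rem}
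0<\alpha\le\tfrac12,\qquad\beta>-2,\qquad\lambda\ge0 .
\end{equation}
Here $r$ is bounded, because $\alpha>0$ and $\rho\le C$. With the last constant of \eqref{z}, put $\tilde z=z+C\int_0^tD_0\,ds$. Then
\begin{equation}\label{zt}
|\tilde z|\le C,\qquad|\tilde z_x|\le|w|+C,\qquad\tilde z_t\ge\kappa_0K-p+\tfrac R2 .
\end{equation}
By \eqref{id} and \eqref{en}, we also have
\begin{equation}\label{low}
\int\rho^j(q^2+w^2)\le C\qquad\text{for each }j\ge n-1 .
\end{equation}
For $1<m\le2$, define $G=G_m$ by $G(0)=G'(0)=0$ and $G''(s)=(1+s^2)^{(m-2)/2}$. Then
\begin{equation}\label{G}
0<G''\le1,\qquad|G'|\le C|s|G'',\qquad\tfrac12s^2G''\le G\le sG',\qquad (G')^2\le CG .
\end{equation}
Below, $G$ and its derivatives are evaluated at $w$.

\begin{Lemma}[Weighted entropy inequality]\label{Lweight}
Assume \eqref{rem}. Let $\omega=\exp(-\nu\tilde z)$ and $\N=\int\omega G$. For all small $\nu>0$, with $C$ independent of $\nu$,
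\begin{equation}\label{master}
\N'+\frac{\nu R}{2}\N+\kappa_0\int G''w_xK\le C\nu\int G''(|w_x|+|w|+w^2)|K|+C(1+D)\N^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
We use \eqref{id}, \eqref{zt} and $p_x=R\rho\theta_x+R\theta\rho^{1-\alpha}(w-u)$. One integration by parts gives
\begin{align*}
\N'+\frac{\nu R}{2}\N\le{}&-\kappa_0\int\omega G''w_xK+\nu\kappa_0\int\omega(\tilde z_xG'-G)K\\
&+R\int\omega\theta\rho^{1-\alpha}(\nu\rho^\alpha G-wG')+R\int\omega G'(\theta\rho^{1-\alpha}u-\rho\theta_x).
\end{align*}
The first two terms give the terms with $K$ in \eqref{master}, since $|\omega-1|\le C\nu$ and $|\tilde z_xG'-G|\le CG''(|w|+w^2)$. The third is nonpositive once $\nu\rho^\alpha\le1$. By \eqref{imp} and \eqref{G}, the fourth is at most
\[
C\|G'\|\Big(\|\theta\rho^{1-\alpha}\|_\infty\|u\|+\|\rho\theta^{1+\varepsilon}\|_\infty^{1/2}J^{1/2}\Big)\le C(1+D)\N^{1/2}.\qedhere
\]
\end{proof}

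We shall twice reduce \eqref{master} to
\begin{equation}\label{ode}
\N'+c\N\le C(1+D)(1+\N^{1/2}).
\end{equation}
This inequality implies $\N\le C$. Indeed, $y=(1+\N)^{1/2}$ satisfies $y'+\frac c2y\le C(1+D)$, and $\int_0^TD\,dt\le C$.

The condition $n\ge3$ in the next lemma means $\beta\ge2\alpha-1$.

\begin{Lemma}[Subquadratic estimate]\label{Lsub}
Assume \eqref{rem} and $n\ge3$, and let $m=1+2/n$. Then
\[
\int_{\{|q|>1\}}|q|^m\le C .
\]
\end{Lemma}

\begin{proof}
Put $X=\int\rho^{n-\alpha}G''w^4$ and $Y=\int\rho^{n+\alpha}G''w_x^2$.

\emph{Step 1: terms containing $u$.} Let $j=n-\alpha\ge\frac52$ and $M=\sup_x\rho^ju^2$. Since $2j\ge1+\alpha$ and $j-\alpha\ge\frac23j$,
\[
M\le\int\big(2\rho^j|uu_x|+j\rho^{j-\alpha}|q|u^2\big)\le CD^{1/2}+C\Big(\int\rho^j|q|^3\Big)^{1/3}\Big(\int\rho^{j/2}|u|^3\Big)^{2/3}.
\]
Here $\int\rho^{j/2}|u|^3\le CM^{1/2}$. From $|w|^3\le C(w^2+G''w^4)$ and \eqref{low}, we also get $\int\rho^j|q|^3\le C(1+X+M^{1/2})$. Young's inequality gives $M\le C(1+D+X^{1/2})$, and $\int\rho^ju^4\le CM$. Consequently
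\begin{equation}\label{uerr}
\int\rho^{n-\alpha}G''\big(|u||w|^3+u^2w^2+u^4\big)\le\delta X+C_\delta(1+D).
\end{equation}

\emph{Step 2: a Hardy-type inequality.} Let $H(s)=\int_0^sG''(y)y^2dy$. We have
\[
(s^3G'')'=s^2G''\Big(m+1+\frac{2-m}{1+s^2}\Big).
\]
Hence $|H|\le|s|^3G''$ and $s^4G''\le(m+1)sH+s^2$. Moreover
\[
n\int\rho^{n-\alpha}qH(w)=\int(\rho^n)_xH(w)=-\int\rho^nG''w^2w_x\le\sqrt{XY}.
\]
Writing $w=q+u$ and using \eqref{low} and \eqref{uerr}, we find
$X\le\frac{m+1}{n}\sqrt{XY}+\delta X+C_\delta(1+D)$.
After renaming $\delta$, this gives
\begin{equation}\label{hardy}
X\le\Big(\frac{(m+1)^2}{n^2}+\delta\Big)Y+C_\delta(1+D).
\end{equation}

\emph{Step 3: coercivity.} By \eqref{id},
\[
K=\rho^{n+\alpha}w_x+\tfrac{n-1}{2}\rho^nw^2+K_1,\qquad K_1=-\rho^{n+\alpha}u_x+\tfrac{n-1}{2}\rho^n(u^2-2uw).
\]
Since $\rho^{n+\alpha}\le Ca$, \eqref{uerr} gives $\int\rho^{-n-\alpha}G''K_1^2\le\delta X+C_\delta(1+D)$. Thus
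\[
\int G''w_xK\ge Y-\tfrac{n-1}{2}\sqrt{XY}-Y^{1/2}\big(\delta X+C_\delta(1+D)\big)^{1/2}.
\]
The choice of $m$ gives
\[
\frac{n-1}{2}\cdot\frac{m+1}{n}=1-\frac1{n^2}<1 .
\]
So \eqref{hardy}, with $\delta$ small, yields $\int G''w_xK\ge cY-C(1+D)$.

The same bounds give $\int\rho^{-n-\alpha}G''K^2\le C(Y+1+D)$. As $\rho^{n+\alpha}\le C\rho^{n-\alpha}$, the Cauchy--Schwarz inequality, \eqref{low} and \eqref{hardy} show that
\[
\int G''(|w_x|+|w|+w^2)|K|\le C(Y+1+D).
\]
For a small fixed $\nu$, \eqref{master} therefore implies \eqref{ode}, and $\int G(w)\le C$. Finally, where $|q|>1$ we have $|w|\ge|q|/2$ or $|u|\ge|q|/2$. In either case $|q|^m\le C(G(w)+u^2)$.
\end{proof}

\begin{Lemma}[Upper bound on $v$]\label{Ltwo}
Assume \eqref{rem}. Then $\|q\|\le C$ and $v\le C$.
\end{Lemma}

\begin{proof}
This time put $X=\int\rho^{n-\alpha}q^4$ and $Y=\int\rho^{n+\alpha}q_x^2$. From
$nX=\int(\rho^n)_xq^3=-3\int\rho^nq^2q_x\le3\sqrt{XY}$
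we obtain
\begin{equation}\label{hardy2}
X\le\frac{9}{n^2}Y,\qquad\int q_xK=Y-\frac{n(n-1)}{6}X,\qquad\int\rho^{-n-\alpha}K^2\le CY .
\end{equation}
We claim that
\begin{equation}\label{coer}
\int q_xK\ge cY-C .
\end{equation}
For $n<3$ this follows from \eqref{hardy2}, because $\frac{3(n-1)}{2n}<1$.

For $n\ge3$, take $m=1+2/n$. Integrating the derivative of $\rho^{(n+\alpha)/2}(|q|^{1+m/2}-1)_+$ and using Lemma \ref{Lsub}, we get
\[
\rho^{(n+\alpha)/2}(|q|^{1+m/2}-1)_+\le C(Y^{1/2}+X^{1/2})\Big(\int_{\{|q|>1\}}|q|^m\Big)^{1/2}\le CY^{1/2}.
\]
Thus $\rho^{n+\alpha}|q|^{2+m}\le C(1+Y)$. Let $\vartheta=\frac{4-m}{2+m}<1$. The inequality $\vartheta(n+\alpha)\le n-\alpha$ is equivalent to $m\ge1+3\alpha/n$, which holds. Hence $\rho^{n-\alpha}|q|^{4-m}\le C(1+Y)^\vartheta$. Splitting $X$ at $|q|=1$, and using \eqref{low} and Lemma \ref{Lsub}, we find $X\le C(1+Y)^\vartheta$. This proves \eqref{coer}.

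Next, let $M=\sup_x\rho^{n+\alpha}u^2$. Since $\rho^n|q|=\rho^{(n+1)/2}e^{1/2}$,
\[
M\le C\int\big(\rho^{n+\alpha}|uu_x|+\rho^n|q|u^2\big)\le CD^{1/2}+C\Big(\int\rho^{n+1}u^4\Big)^{1/2}\le CD^{1/2}+CM^{1/2}.
\]
So $\int\rho^{n+\alpha}u^4\le CM\le C(1+D)$. Together with \eqref{low} and \eqref{hardy2}, this gives
\[
\int|u_xK|\le CD^{1/2}Y^{1/2},\qquad\int(|w_x|+|w|+w^2)|K|\le C(Y+1+D).
\]
Now apply \eqref{master} to $G=G_2$, for which $G''=1$, and write $w_x=q_x+u_x$. By \eqref{coer}, a small fixed $\nu$ gives \eqref{ode}. Hence $\|w\|\le C$, and so $\|q\|\le C$.

Since $|q|=v^{-1-\alpha}|v_x|$, we conclude that
\[
\Big|\int_1^{v(t,x)}\phi(s)^{1/2}s^{-1-\alpha}ds\Big|\le\int\phi(v)^{1/2}|q|\le C .
\]
The integral on the left diverges as $v\to\infty$, because $\alpha\le\frac12$.
\end{proof}

Corollary \ref{Crho} and Lemmas \ref{Len}, \ref{Limp} and \ref{Ltwo} show that, in all three cases,
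\begin{equation}\label{sum}
c\le v\le C,\qquad\theta\ge c,\qquad\|(v-1,v_x,u)\|^2+\int\phi(\theta)\le C .
\end{equation}
The remaining estimates use no restriction on the exponents. Put $k=\kappa_0\rho^b$ and
\[
A=\begin{pmatrix}0&1\\-k&a\end{pmatrix},\qquad S=\begin{pmatrix}k&-\varepsilon_0\\-\varepsilon_0&1\end{pmatrix}.
\]
For $y\in\R^2$ we have $SAy\cdot y=\varepsilon_0ky_1^2-\varepsilon_0ay_1y_2+(a-\varepsilon_0)y_2^2$. By \eqref{sum}, we can fix $\varepsilon_0>0$ so small that
\begin{equation}\label{symm}
Sy\cdot y\ge c|y|^2,\qquad SAy\cdot y\ge c|y|^2 .
\end{equation}

\begin{Lemma}[Upper bound on $\theta$]\label{Ltheta}
We have $\theta\le C$ and $\|v-1\|_2+\|(u,\theta-1)\|_1\le C$.
\end{Lemma}

\begin{proof}
Let $\Theta=\int_1^\theta s^\lambda ds$, and define $W=(W_1,W_2)$ by
\[
W_1=-\frac{\kappa_0K-p+R}{k}=v_{xx}-\frac b2\rho v_x^2+\frac{p-R}{k},\qquad W_2=u_x .
\]
From \eqref{sys} we have
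\begin{gather*}
W_{1t}=W_{2xx}-b\rho v_xW_{2x}+\tfrac b2\rho^2v_x^2W_2+k^{-1}p_t+(p-R)(k^{-1})_t,\qquad W_{2t}=(aW_2-kW_1)_{xx},\\
p_t=(\gamma-1)\rho\big((\rho\Theta_x)_x+au_x^2\big)-\gamma\rho pu_x .
\end{gather*}
Hence $W_t=(AW_x+F_1)_x+F_2$, where
\[
|F_1|\le C(|v_x||W|+|\Theta_x|),\qquad|F_2|\le C|v_x|(|W_x|+|\Theta_x|)+C|W|(|W|+\theta+v_x^2).
\]
Multiplying by $SW$ and using \eqref{symm}, we obtain
\[
\frac{d}{dt}\int SW\cdot W+c\|W_x\|^2\le C\int\big(|W|^3+|W|^2(\theta+v_x^2)\big)+C\|\Theta_x\|^2 .
\]
By \eqref{sum}, $v_x^2$ and $p-R$ are bounded in $L^1+L^2$. So $W$ is bounded in $H^{-1}$, and interpolation gives
\[
\|W\|^2\le C\|W\|_1,\qquad\|W\|_\infty^2\le C\|W\|_1^{3/2},\qquad\int|W|^3\le C\|W\|_1^{7/4}.
\]
Also $\int|W|^2(\theta+v_x^2)\le C(\|W\|^2+\|W\|_\infty^2)$. Let $\Theta_*(\theta)=(\int_2^\theta s^\lambda ds)_+$. Since $\theta\ge c$, we have $\|\Theta_x\|^2\le\|\partial_x\Theta_*\|^2+CD_0$. Therefore
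\begin{equation}\label{W}
\frac{d}{dt}\int SW\cdot W+c\|W\|_1^2\le C\big(1+D_0+\|\partial_x\Theta_*\|^2\big).
\end{equation}

Put $l=1/(1+|\lambda|)$. Then $\int\Theta_*^l\le C\int_{\{\theta>2\}}\theta\le C$, and so
\[
\|\Theta_*\|_\infty^{1+l/2}\le C\int\Theta_*^{l/2}|\partial_x\Theta_*|\le C\|\partial_x\Theta_*\| .
\]
Let $Q(\theta)=\int_1^\theta\Theta_*(s)\,ds$. It satisfies $0\le\int Q\le C\|\Theta_*\|_\infty$. Multiplying the temperature equation by $\Theta_*$ gives
\begin{align*}
C_v\frac{d}{dt}\int Q+c\|\partial_x\Theta_*\|^2&\le C\|\Theta_*\|_\infty\big(\|u_x\|^2+\|u_x\|_\infty\big)\\
&\le C\|\partial_x\Theta_*\|^{2/(2+l)}(1+\|W\|_1)\\
&\le\delta\big(\|\partial_x\Theta_*\|^2+\|W\|_1^2\big)+C_\delta .
\end{align*}
Add a large multiple $C'$ of this inequality to \eqref{W}, and then take $\delta$ small. The function $\mathcal E=\int SW\cdot W+C'C_v\int Q$ satisfies
$\mathcal E'+c(\mathcal E+\|W\|_1^2)\le C(1+D_0)$.
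Hence
\begin{equation}\label{Wb}
\|W(t)\|\le C,\qquad\int_s^t\|W\|_1^2\,dt'\le C(1+t-s)\quad(0\le s\le t\le T).
\end{equation}

We have $C_v\theta_t\le(\rho\theta^\lambda\theta_x)_x+C(1+\|u_x\|_\infty^2)\theta$. Apply the maximum principle on the interval $[t_0,t]$ of \eqref{restart}. By \eqref{Wb}, this gives $\theta\le C$. In particular,
\begin{equation}\label{D0}
\|\theta-1\|\le C,\qquad\|(u_x,\theta_x)\|^2\le CD_0 .
\end{equation}
The definition of $W_1$ now gives $\|v_{xx}\|\le C+C\|v_x^2\|\le C+C\|v_{xx}\|^{1/2}$, so $\|v_{xx}\|\le C$.

Finally, multiply $C_v\Theta_t=\theta^\lambda(\rho\Theta_{xx}+\rho_x\Theta_x+au_x^2-pu_x)$ by $-\Theta_{xx}$. Using \eqref{D0} and the bounds on $\|v_x\|_\infty$ and $\|u_x\|$, we find
\[
\frac{d}{dt}\|\Theta_x\|^2+\|\Theta_x\|^2\le C(D_0+\|W\|_1^2).
\]
With \eqref{Wb}, this yields $\|\theta_x\|\le C$.
\end{proof}

\begin{Lemma}[Higher-order estimates]\label{Lhigh}
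The estimate \eqref{sob} holds on $[0,T]$.
\end{Lemma}

\begin{proof}
Let $\psi=\int_1^vs^{-b/2}ds$, so that $K=-\rho^{b/2}\psi_{xx}$. Multiplying the momentum equation by $\psi_x$ gives
\[
\int\rho^{b/2}\big(\kappa_0\psi_{xx}^2+R\theta\rho^2v_x^2\big)=\frac{d}{dt}\int u\psi_x+\int\big(au_x\psi_{xx}+\rho^{b/2}u_x^2+R\rho^{1+b/2}\theta_xv_x\big).
\]
By \eqref{D0}, we get $\int_0^T\|(v_x,\psi_{xx})\|^2dt\le C$. As $v_x$ is bounded, also $\int_0^T\|v_{xx}\|^2dt\le C$.

Put $U=(v_x,u,\theta-1)$ and $V=(v-1,U)$. So far we know that
\begin{equation}\label{base}
\sup_{[0,T]}\|V\|_1^2+\int_0^T\|V_x\|^2dt\le C .
\end{equation}
The equations can be written as
\begin{equation}\label{U}
U_t=\mathcal AU_{xx}+B_1(V)V_x+B_2(V)(V_x,V_x),\qquad\mathcal A=\operatorname{diag}(A,\rho\theta^\lambda/C_v).
\end{equation}
The coefficients are smooth on the compact range of $V$. For $j=1,2,3$, the Moser product and commutator inequalities give
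\[
\partial_x^{j-1}U_t=\mathcal A\,\partial_x^{j+1}U+R_j,\qquad\|R_j\|\le C(1+\|V_x\|_\infty)\|\partial_x^jV\| .
\]
Let $\mathcal S=\operatorname{diag}(S,1)$. Then $|\mathcal S_x|\le C$ and $|\mathcal S_t|\le C|V_x|$. Testing with $-\partial_x(\mathcal S\partial_x^jU)$ and using \eqref{symm}, we obtain
\begin{equation}\label{j}
\frac{d}{dt}\int\mathcal S\partial_x^jU\cdot\partial_x^jU+c\|\partial_x^{j+1}U\|^2\le C(1+\|V_x\|_\infty^2)\|\partial_x^jV\|^2 .
\end{equation}
Note that $\|\partial_x^jV\|^2\le\|\partial_x^jU\|^2+\|\partial_x^{j-1}U\|^2$.

For $j=1$, \eqref{base} bounds the right-hand side of \eqref{j} by $\delta\|U_{xx}\|^2+C_\delta\|V_x\|^2$. Hence $\int_0^T(\|V_{xx}\|^2+\|V_x\|_\infty^2)\,dt\le C$. For $j=2$, and then for $j=3$, the preceding step bounds $\int_0^T\|\partial_x^jV\|^2dt$ and $\sup_t\|\partial_x^{j-1}U\|$. Gronwall's inequality applied to \eqref{j} then bounds $\sup_t\|\partial_x^jU\|^2+\int_0^T\|\partial_x^{j+1}U\|^2dt$. These bounds together are \eqref{sob}.
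\end{proof}

\noindent{\bf Proof of Proposition \ref{Papr}.} The bounds \eqref{pt} follow from \eqref{sum} and Lemma \ref{Ltheta}, and \eqref{sob} is Lemma \ref{Lhigh}. Together with Proposition \ref{Ploc}, this proves Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}

We keep the notation $V=(v-1,v_x,u,\theta-1)$. By \eqref{sob},
\[
\sup_{t\ge0}\|V\|_3\le C,\qquad\int_0^\infty\|V_x\|_1^2\,dt\le C .
\]
Equation \eqref{U} and $v_t=u_x$ give $\|V_t\|\le C\|V_x\|_1$. Therefore
\[
\int_0^\infty\Big|\frac{d}{dt}\|V_x\|^2\Big|\,dt\le2\int_0^\infty\|V_{xx}\|\,\|V_t\|\,dt\le C .
\]
The function $\|V_x\|^2$ is thus integrable and of bounded variation on $(0,\infty)$, so it tends to zero. By interpolation,
\[
\|V\|_\infty^2\le C\|V\|\,\|V_x\|\to0,\qquad\|V_{xx}\|^2\le\|V_x\|\,\|V_{xxx}\|\to0
\]
as $t\to\infty$. This proves Theorem \ref{T2}.\qed

\end{document}
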